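# Structural stability of linear operators implies shadowing, and a converse to the Grobman–Hartman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every structurally stable invertible operator on a real or complex Banach space has the shadowing property. This was known only when the conjugacies are required to be uniformly close to the identity. We assume nothing about the conjugacies, and we use only smooth finite-rank perturbations that are small in any prescribed $C^r$ norm. We also prove that every invertible operator without shadowing is the derivative, at a fixed point, of a $C^1$ diffeomorphism that is not locally topologically linearizable. Consequently, on a separable complex Hilbert space, structural stability and the conclusion of the Grobman–Hartman theorem are each equivalent to generalized hyperbolicity. We show that these equivalences fail on general Banach spaces.

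## 1. Introduction

Throughout, "operator" means bounded linear operator, and $T$ is an invertible operator on a Banach space $X$. Differentiability is in the real Fréchet sense, and $\|\varphi\|_{C^r}=\max_{0\le j\le r}\sup_x\|D^j\varphi(x)\|$. A map $\varphi:X\to X$ is *$\delta$-small* if $\sup\|\varphi\|\le\delta$ and $\operatorname{Lip}\varphi\le\delta$.

* $T$ is *structurally stable* if, for some $\delta>0$, the map $T+\varphi$ is topologically conjugate to $T$ for every $\delta$-small $\varphi$. It is *$C^r$-structurally stable* if this is required only when $\|\varphi\|_{C^r}\le\delta$.
* $T$ is *strongly structurally stable* if, for every $\varepsilon>0$, one can choose $\delta$ so that there is always a conjugacy $h$ with $\sup\|h-\mathrm{id}\|\le\varepsilon$.
* $T$ has *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every sequence $(x_n)_{n\in\mathbb Z}$ with $\|x_{n+1}-Tx_n\|\le\delta$ stays within $\varepsilon$ of an orbit.
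* A map $f$ fixing $0$ is *locally conjugate* to an operator $R$ if $h\circ f=R\circ h$ near $0$, for some homeomorphism $h$ between open neighbourhoods of the origins with $h(0)=0$. We say $T$ has the *Grobman–Hartman property* if every $C^1$ map $f$ with $f(0)=0$ and $Df(0)=T$ is locally conjugate to $T$.
* $T$ is *pseudo-hyperbolic* if there is an operator $P$ such that $\|T^nP\|$ and $\|T^{-n}(I-P)\|$ decay exponentially as $n\to+\infty$. It is *generalized hyperbolic* if $P$ can be chosen to be a projection with $T(\operatorname{ran}P)\subset\operatorname{ran}P$ and $T^{-1}(\ker P)\subset\ker P$.

### Previous results

Hyperbolic operators are structurally stable, by Hartman [Ha], Palis [Pa] and Pugh [Pu]. The converse holds in finite dimension (Robbin [R]). Bernardes and Messaoudi showed that it fails in infinite dimension [BM1]. They also showed that generalized hyperbolic operators are strongly structurally stable and have the Grobman–Hartman property [BM2].

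This leaves the problem of determining which operators are structurally stable. The best necessary conditions known to us are the following.

* An expansive structurally stable operator is uniformly expansive [BM1].
* A *strongly* structurally stable weighted shift has shadowing (Bayart [Ba]).
* Every *strongly* structurally stable operator on a complex Banach space has shadowing (Messaoudi, Tofanin Neto, Saavedra and Tsokanos [MNST, Theorem 3.1]). The proof depends on the bound for $h-\mathrm{id}$.

Shadowing itself is now well understood. Dragičević and Pituk characterized it by the surjective spectrum [DP1] and showed it to be equivalent to topological stability [DP2], another notion that requires closeness to the identity. If $X$ is complex and $\ker(T-\lambda)$ is complemented for all $|\lambda|=1$, then shadowing, pseudo-hyperbolicity and strong structural stability are equivalent [MNST, Theorem 3.5]. On separable complex Hilbert spaces, shadowing is equivalent to generalized hyperbolicity (Pituk [Pi]). On general Banach spaces it is not [MNST, Pi].

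### New results

**Theorem A.** *Let $T$ be an invertible operator on a real or complex Banach space $X$.*

*(a) Suppose $T$ does not have shadowing. For every integer $r\ge1$ and every $\varepsilon>0$ there is a $C^\infty$ map $\varphi$, with $\|\varphi\|_{C^r}<\varepsilon$ and with values in a subspace of dimension at most $6$, such that $T+\varphi$ is not topologically conjugate to any operator on any Banach space. In particular, every structurally stable operator has shadowing.*

*(b) Suppose $T$ has shadowing. For every $d\in\mathbb N$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $\varphi$ is $\delta$-small and takes values in a subspace of dimension at most $d$, then $T+\varphi$ is conjugate to $T$ by a homeomorphism within $\varepsilon$ of the identity.*

**Theorem B.** *Suppose $T$ does not have shadowing. For every $\varepsilon>0$ there is a $C^1$ map $\varphi$ with $\|\varphi\|_{C^1}<\varepsilon$, $\varphi(0)=0$ and $D\varphi(0)=0$, such that $T+\varphi$ is not locally conjugate to any operator. If $T$ has an approximate eigenvalue of modulus one, $\varphi$ can be taken $C^\infty$, flat at $0$, and small in any prescribed $C^r$ norm.*

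For $\varepsilon<\|T^{-1}\|^{-1}$ the maps $T+\varphi$ in Theorems A(a) and B are diffeomorphisms. No smooth bump function on $X$ is needed.

**Corollary C.** *Let $X$ be a real or complex Hilbert space, or a complex Banach space in which $\ker(T-\lambda)$ is complemented for all $|\lambda|=1$. The following are equivalent:*

1. *$T$ has shadowing;*
2. *$T$ is strongly structurally stable;*
3. *$T$ is structurally stable;*
4. *$T$ is $C^r$-structurally stable for some $r\ge1$;*
5. *$T$ has the Grobman–Hartman property.*

*On a separable complex Hilbert space, they hold if and only if $T$ is generalized hyperbolic.*

The new content is that each of (3), (4) and (5) implies the others. In particular, "strongly" can be deleted from Bayart's theorem. Since expansivity and shadowing together imply hyperbolicity [BM1], Theorem A also shows that **every expansive structurally stable operator is hyperbolic**. Even for strongly stable operators this was a question of [BM1], answered in [MNST].

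The next result shows that "shadowing" cannot be replaced by "pseudo-hyperbolicity" in Theorems A(a) and B.

**Theorem D.** *Over either scalar field, there is a strongly structurally stable operator that is not pseudo-hyperbolic, and hence not generalized hyperbolic.*

We do not decide whether shadowing implies structural stability on every Banach space. Theorem A(b) gives this only for perturbations of bounded rank.

### Method

Backes and Dragičević [BD] obtain a dichotomy by solving $x_n-A_{n-1}x_{n-1}=y_n$ in two oppositely weighted spaces and testing on a single impulse. The response lies in both spaces, so it decays in both time directions.

Their argument uses both existence and uniqueness of solutions. Lemma 1 below carries the idea to autonomous equations where only one of the two is available. Existence gives shadowing and Theorem A(b). The dual statement gives an a priori estimate with sharp weights, which is the main tool in Section 4.

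The obstructions to conjugacy are purely topological. For an operator, the fixed set of each iterate is a linear subspace, and each orbit converging to $0$ can be scaled down to $0$. We construct perturbations that violate one of these properties.

## 2. Impulse responses with two weights

Shadowing and conjugacy do not depend on the scalar field, so in Sections 2–4 all spaces are regarded as real. Spectra refer to the complexification, normed by $\|u\|=\sup_{|\zeta|=1}\|\operatorname{Re}(\zeta u)\|$. We write $\mathbb T$ for the unit circle.

Let $\sigma_{ap}(A)$ be the set of $z$ for which $z-A$ is not bounded below, and $\sigma_{su}(A)$ the set for which it is not onto. These sets are compact, and (see [LN])
$$\sigma=\sigma_{ap}\cup\sigma_{su},\quad \partial\sigma\subset\sigma_{ap}\cap\sigma_{su},\quad \sigma_{su}(A^*)=\sigma_{ap}(A),\quad \sigma_{ap}(A^*)=\sigma_{su}(A).$$

We also use the Allan–Leiterer theorem [LN, Theorem 3.2.1]: *if $F(z)$ is a holomorphic family of surjective operators between complex Banach spaces, defined on an open set $U\subset\mathbb C$, then for every holomorphic $g$ the equation $F(z)u(z)=g(z)$ has a holomorphic solution on $U$.*

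**Lemma 1.** *Let $A$ be an operator on a Banach space $Z$. Let $0<a<1<b$, $\Omega=\{a\le|z|\le b\}$ and $w(n)=\min(a^n,b^n)$ for $n\in\mathbb Z$.*

*(i) If $\Omega\cap\sigma_{su}(A)=\emptyset$, there is $C$ such that for each $v\in Z$ there is a sequence $(G_n(v))_{n\in\mathbb Z}$ with*
$$G_n(v)-AG_{n-1}(v)=\delta_{n,0}\,v,\qquad \|G_n(v)\|\le Cw(n)\|v\|.$$

*(ii) If $\Omega\cap\sigma_{ap}(A)=\emptyset$, there is $C$ such that every bounded sequence $(d_n)_{n\ge0}$ in $Z$ satisfies*
$$\|d_n\|\le Ca^n\|d_0\|+C\sum_{j\ge1}w(n-j)\|d_j-Ad_{j-1}\|.\tag{2.1}$$

*Proof.* (i) Solve $(z-A)u(z)=zv$ holomorphically near $\Omega$, and expand $u(z)=\sum_nG_nz^{-n}$. Then $G_n-AG_{n-1}=\delta_{n,0}v$. Cauchy's estimates on $|z|=a$ and $|z|=b$ give $\sup_n\|G_n\|/w(n)<\infty$. Taking real parts, we may assume $G_n\in Z$.

Consider the Banach space of sequences with $G_n=AG_{n-1}$ for $n\ne0$ and with finite norm $\sup_n\|G_n\|/w(n)$. We have shown that the operator $G\mapsto G_0-AG_{-1}$ maps it onto $Z$. The open mapping theorem gives $C$.

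(ii) Apply (i) to $A^*$ and $\ell\in Z^*$, and put $d_j=0$ for $j<0$. Since $w$ is summable,
$$\sum_j\langle G_{n-j}(\ell),d_j-Ad_{j-1}\rangle=\sum_j\langle G_{n-j}(\ell)-A^*G_{n-j-1}(\ell),d_j\rangle=\ell(d_n).$$
Take the supremum over $\|\ell\|\le1$. ∎

For $a,b$ close to $1$, part (i) and the first assertion of the next lemma are due to Dragičević and Pituk [DP1].

**Lemma 2.** *$T$ has shadowing if and only if $\sigma_{su}(T)\cap\mathbb T=\emptyset$. If $T$ does not have shadowing, then exactly one of the following holds:*

* **(I)** *some $\lambda\in\mathbb T$ belongs to $\sigma_{ap}(T)\cap\sigma_{su}(T)$;*
* **(II)** *$\mathbb T\subset\sigma_{su}(T)\setminus\sigma_{ap}(T)$.*

*Proof.* If $\sigma_{su}(T)\cap\mathbb T=\emptyset$, Lemma 1(i) applies on a thin annulus. Given a sequence with bounded errors $e_n=x_n-Tx_{n-1}$, the sequence $x_n-\sum_jG_{n-j}(e_j)$ is an orbit. Its distance from $(x_n)$ is at most $C(\sum w)\sup\|e_j\|$, so $T$ has shadowing. The converse is [DP1, Theorem 2.2], applied to the complexification.

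Now suppose that $T$ does not have shadowing and (I) fails. Then $\mathbb T$ meets $\sigma(T)$ but not $\partial\sigma(T)$, so $\mathbb T\subset\sigma(T)$. Thus $\mathbb T$ is the disjoint union of the closed sets $\mathbb T\cap\sigma_{ap}(T)$ and $\mathbb T\cap\sigma_{su}(T)$. The second is nonempty, so connectedness gives (II). ∎

## 3. Case (I): sets of periodic points

Assume (I). Put $\mathbb F=\mathbb R$ if $\lambda=\pm1$, and $\mathbb F=\mathbb C$ otherwise. Linear maps to and from $\mathbb F$ are only real-linear. An element of $\mathbb F$ also denotes multiplication by that element.

As in the classical finite-dimensional arguments [F, R], we first create an eigenvalue that is a root of unity. Here we must also make it split off.

**Lemma 3.** *There is a constant $K$ with the following property. For every $\eta>0$ there are an operator $B$ of rank at most $4$ with $\|B\|<\eta$, a root of unity $\omega\in\mathbb F$, and operators $J:\mathbb F\to X$ and $L,\Pi:X\to\mathbb F$ such that*
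$$(T+B)J=J\omega,\qquad \Pi(T+B)=\omega\Pi,\qquad \Pi J=LJ=\mathrm{id},$$
*with $\|J\|\le2$ and $\|L\|\le K$.*

*Proof.* There are norm-one operators $J_n:\mathbb F\to X$ and $\Pi_n:X\to\mathbb F$ with
$$TJ_n-J_n\lambda\to0,\qquad \Pi_nT-\lambda\Pi_n\to0.\tag{3.1}$$
If $\mathbb F=\mathbb R$, use real approximate eigenvectors of $T$ and $T^*$. If $\mathbb F=\mathbb C$, put $J_n\zeta=\operatorname{Re}(\zeta u_n)$ for unit approximate eigenvectors $u_n$, and let $\Pi_n$ be the normalized restrictions to $X$ of approximate eigenfunctionals.

We claim that, for large $n$, the $J_n$ are uniformly bounded below and the $\Pi_n$ have uniformly bounded right inverses $W_n$. This is clear if $\mathbb F=\mathbb R$. Otherwise put $\mathcal I=(T-\operatorname{Re}\lambda)/\operatorname{Im}\lambda$, so that $\mathcal IJ_n-J_ni\to0$ and $\Pi_n\mathcal I-i\Pi_n\to0$. Uniformly in $|\zeta|=1$,
$$1=\|J_n\|\le\|J_n\zeta\|+\|J_n(i\zeta)\|\le(1+\|\mathcal I\|)\|J_n\zeta\|+o(1).$$
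Next choose unit vectors $x_n$ with $|\Pi_nx_n|\ge1/2$, and set $V_n(s+it)=sx_n+t\mathcal Ix_n$. Then $\Pi_nV_n$ differs by $o(1)$ from multiplication by $\Pi_nx_n$. So $W_n=V_n(\Pi_nV_n)^{-1}$ works, and the claim follows.

There are nonzero $c_n\in\mathbb F$ with $\Pi_nJ_n-c_n\to0$. This is again clear for $\mathbb F=\mathbb R$. For $\mathbb F=\mathbb C$, write $\Pi_nJ_n\zeta=\alpha_n\zeta+\beta_n\bar\zeta$. By (3.1), the commutator of $\Pi_nJ_n$ with $\lambda$ tends to $0$. Hence $\beta_n\to0$, and any $c_n\neq0$ with $c_n-\alpha_n\to0$ will do.

Replace $J_n$ by $J_n+W_n(c_n-\Pi_nJ_n)$. Now $\Pi_nJ_n=c_n$. The change is $o(1)$, so (3.1) and the uniform lower bound persist. By Hahn–Banach, the $J_n$ have left inverses $L_n$ bounded by some constant $K$.

Choose roots of unity $\omega_n\in\mathbb F$ tending to $\lambda$, and put
$$U_n=TJ_n-J_n\omega_n,\qquad H_n=\Pi_nT-\omega_n\Pi_n.$$
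Both tend to $0$. Since $c_n$ commutes with $\omega_n$, we have $\Pi_nU_n=H_nJ_n$. Therefore
$$B_n=-U_nL_n-W_nH_n(I-J_nL_n)$$
satisfies $B_nJ_n=-U_n$ and $\Pi_nB_n=-H_n$. It has rank at most $4$ and tends to $0$. For large $n$, take $B_n,\omega_n,J_n,L_n$ and $\Pi=c_n^{-1}\Pi_n$. ∎

Call a periodic orbit of $f$ *bad* if it contains a point $p$ such that, for some $k\ge1$, $f^k(p)=p$ and $\operatorname{Fix}(f^k)$ is not locally connected at $p$. This depends only on $f$ near the orbit and is invariant under conjugacy. An operator $R$ has no bad orbit, since $\operatorname{Fix}(R^k)$ is a linear subspace.

**Proposition 4.** *Assume (I), and let $r\ge1$, $\varepsilon>0$ and $0<\rho<1/2$. There is a $C^\infty$ map $\varphi$ such that:*

* *$\varphi$ vanishes near $0$ and takes values in a subspace of dimension at most $6$;*
* *each derivative of $\varphi$ is bounded, and $\|\varphi\|_{C^r}<\varepsilon$;*
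* *$T+\varphi$ has a bad orbit in $\{0<\|x\|\le2\rho\}$.*

*Proof.* Fix three functions:

* $\tau\in C_c^\infty(\mathbb R)$ with $\tau(t)=t$ on $[-1,1]$;
* $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\rho^2$;
* $\gamma\in C_c^\infty(0,\infty)$ with $\gamma\ge0$, whose zeros near $\rho^2$ are exactly $\rho^2$ and a strictly decreasing sequence $t_m\to\rho^2$.

Apply Lemma 3. Using an Auerbach basis of the range of $B$, write $Bx=\sum_{i\le4}\ell_i(x)v_i$ with $\|\ell_i\|\le1$ and $\|v_i\|\le\eta$. Define
$$\varphi(x)=\chi(|Lx|^2)\sum_i\tau(\ell_i(x))\,v_i+\delta\,\gamma(|\Pi x|^2)\,J(\omega\Pi x).$$
Since $\|L\|\le K$, the first term has $C^r$ norm at most $K'\eta$, with $K'$ independent of $\eta$. Choose first $\eta$ and then $\delta>0$ so small that $\|\varphi\|_{C^r}<\varepsilon$. The first two assertions hold.

Let $f=T+\varphi$ and $\Sigma=J\{|\zeta|=\rho\}$. Then $\Sigma\subset\{0<\|x\|\le2\rho\}$. Near $\Sigma$ the first term of $\varphi$ equals $Bx$. Thus, for $x$ and $J\zeta$ near $\Sigma$,
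$$\Pi f(x)=\bigl(1+\delta\gamma(|\Pi x|^2)\bigr)\omega\Pi x,\qquad f(J\zeta)=\bigl(1+\delta\gamma(|\zeta|^2)\bigr)J(\omega\zeta).\tag{3.2}$$
Choose $k\geq 1$ with $\omega^k=1$, and put $p=J(\rho)$. By the second formula, the orbit of $p$ lies in $\Sigma$, and $\operatorname{Fix}(f^k)$ contains $p$ and the points $J(\sqrt{t_m})$ for large $m$.

Let $x\in\operatorname{Fix}(f^k)$ be close to $p$. Its orbit stays near $\Sigma$. By the first formula, $|\Pi|$ is nondecreasing along this periodic orbit, hence constant. So $\gamma(|\Pi x|^2)=0$.

Thus $|\Pi x|^2$ takes only countably many values on $\operatorname{Fix}(f^k)$ near $p$, and is constant on connected subsets there. But it is not constant on any neighbourhood of $p$ in $\operatorname{Fix}(f^k)$, because $J(\sqrt{t_m})\to p$. Hence the orbit of $p$ is bad. ∎

**Proof of Theorem A(a).** In case (I), use Proposition 4. In case (II), $I-T$ is not onto. Choose $v\notin(I-T)X$ with $\|v\|<\varepsilon$, and let $\varphi\equiv v$. Then $T+\varphi$ has no fixed point, whereas every operator has one. ∎

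**Proof of Theorem B in case (I).** By Lemma 2, this case includes the last sentence of the theorem. Fix $r\geq 1$. We construct smooth maps $\varphi_j$, with bounded derivatives of each order, and finite sets $O_j\subset\{0<\|x\|\le2^{-j}\}$ such that:

* $\|\varphi_j\|_{C^{r+j}}<2^{-j}\varepsilon$;
* $\varphi_j$ vanishes near $0$ and on the balls $B(p,\|p\|/2)$ for $p\in O_1\cup\dots\cup O_{j-1}$;
* $O_j$ is a bad orbit of $T+\varphi_1+\dots+\varphi_j$.

Suppose this has been done for indices below $j$. For each $p\in O_1\cup\dots\cup O_{j-1}$, choose a functional $m_p$ with $m_p(p)=1$ and $\|m_p\|=1/\|p\|$. Let $\kappa\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$, and set $\Theta(x)=\prod_p\kappa(m_p(x))$. This function has bounded derivatives of each order, equals $1$ near $0$, and vanishes on the required balls.

Choose $\rho\le2^{-j-1}$ such that $\Theta=1$ and $\varphi_1=\dots=\varphi_{j-1}=0$ on $B(0,3\rho)$. Take $\tilde\varphi$ from Proposition 4 with this $\rho$ and with sufficiently small $C^{r+j}$ norm. Then $\varphi_j=\Theta\tilde\varphi$ and the bad orbit $O_j$ of $T+\tilde\varphi$ have the three properties.

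The series $\varphi=\sum_{j\ge1}\varphi_j$ converges in every $C^m$ norm. So $\varphi$ is smooth and flat at $0$, and $\|\varphi\|_{C^r}<\varepsilon$. The terms with index above $j$ vanish on a fixed neighbourhood of $O_j$, so each $O_j$ is a bad orbit of $T+\varphi$. For large $j$, a local conjugacy would carry $O_j$ to a bad orbit of an operator, which is impossible. ∎

## 4. Case (II): the stable set

It remains to prove Theorem B under (II). In a suitable quotient space, we create an orbit that converges to $0$ and whose points are isolated among the points with bounded forward orbit. To achieve isolation, we make the orbit converge so slowly that no bounded orbit starting nearby can drift away from it.

### Step 1. Removing the linear stable space

Let $E=\{x:\sup_{n\ge0}\|T^nx\|<\infty\}$. Lemma 1(ii) on a thin annulus gives $C$ and $a<1$ with
$$\|T^nx\|\le Ca^n\|x\|\qquad(x\in E,\ n\ge0).\tag{4.1}$$
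Hence $E$ is a closed subspace, and clearly $TE=E$. Let $\pi:X\to Y=X/E$ be the quotient map, and let $A$ be the invertible operator induced on $Y$. We need the following fact.

**(∗)** *If $(\pi x_n)_{n\geq0}$ and $(x_{n+1}-Tx_n)_{n\geq0}$ are bounded, so is $(x_n)$. If both tend to $0$, so does $(x_n)$.*

Indeed, choose $s_n$ with $\pi s_n=\pi x_n$ and $\|s_n\|\le2\|\pi x_n\|$. Then $z_n=x_n-s_n$ lies in $E$, and $z_{n+1}-Tz_n$ is a bounded, respectively null, sequence in $E$. Variation of constants and (4.1) give (∗).

The operator $A$ has three properties.

1. *Only $0$ has a bounded forward orbit.* This follows from (∗) with $x_n=T^nx$.
2. *$\sigma_{ap}(A)\cap\mathbb T=\emptyset$.* For $|z|=1$, the operator $z-T$ is bounded below by some $c>0$, and it maps $E_{\mathbb C}$ onto itself by (4.1). Hence $\operatorname{dist}((z-T)u,E_{\mathbb C})\ge c\operatorname{dist}(u,E_{\mathbb C})$.
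3. *$1\in\sigma(A)$.* Otherwise $X=(I-T)X+E=(I-T)X$, contrary to (II).

The least point of $\sigma(A)\cap[0,1]$ is positive and belongs to $\partial\sigma(A)\subset\sigma_{ap}(A)$. So $\sigma_{ap}(A)$ meets the closed unit disc. Choose a point $\lambda$ of this intersection with maximal modulus, and put $q=|\lambda|$. Then $0<q<1$, and for some $b>1$,
$$\sigma_{ap}(A)\cap\{q<|z|\le b\}=\emptyset.$$
Thus (2.1) holds for $A$ with every $a\in(q,1)$, with a constant depending on $a$.

### Step 2. A sharp decay estimate

Fix $a_0\in(q,1)$, with constant $C_0$ and weight $w_0$ in (2.1). Choose $\varepsilon_0>0$ such that $C_0\varepsilon_0\sum w_0\le1/2$. For $N\ge0$, let $\mathcal D_N$ be the set of bounded sequences $(d_n)_{n\ge0}$ in $Y$ with
$$d_{n+1}=Ad_n\quad(n<N),\qquad \|d_{n+1}-Ad_n\|\le\varepsilon_0\|d_n\|\quad(n\ge N).$$

**Lemma 5.** *There is a nondecreasing sequence $c_N\ge1$ with $c_{N+1}/c_N\to1$ such that*
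$$\|d_N\|\le c_Nq^N\|d_0\|\qquad\text{for all }N\ge0\text{ and }d\in\mathcal D_N.$$

*Proof.* Let $M_N=\sup\{\|d_N\|:d\in\mathcal D_N,\ \|d_0\|\le1\}$, so that $M_N\le\|A\|^N$. Fix $a\in(q,1)$, with constant $C$ and weight $w$.

Let $d\in\mathcal D_N$ and $\Delta=\sup_{n\ge N}\|d_n\|$. Every error $d_j-Ad_{j-1}$ has norm at most $\varepsilon_0\Delta$. Let $0\le m\le N$. Apply (2.1) with $a_0$ to the sequence starting at time $N-m$, and with $a$ to the whole sequence. This gives
$$\Delta\le C_0a_0^m\|d_{N-m}\|+\tfrac12\Delta,\qquad \|d_{N-m}\|\le Ca^{N-m}\|d_0\|+C\varepsilon_0\Delta\sum w.$$
Fix $m$, independently of $N$ and $d$, such that $2C_0a_0^mC\varepsilon_0\sum w\le1/2$. For $N\ge m$ the two inequalities yield
$$\Delta\le4C_0Ca_0^ma^{N-m}\|d_0\|.$$
Since $a\in(q,1)$ was arbitrary, $\limsup M_N^{1/N}\le q$.

Consequently, the numbers $\mu_j=\sup_{k\ge j}k^{-1}\log^+(q^{-k}M_k)$, $j\geq1$, are finite and decrease to $0$. Put $c_0=1$ and $c_N=\exp(\mu_1+\dots+\mu_N)$. For $N\ge1$ we have $c_N\ge e^{N\mu_N}\ge q^{-N}M_N$. As $\mathcal D_N$ is invariant under scalar multiplication, the lemma follows. ∎

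### Step 3. A slowly converging pseudo-orbit

Put $t_n=c_nq^n$. Then $t_{n+1}/t_n\to q$, so $t_n\to0$.

Choose unit vectors $v_j\in Y_{\mathbb C}$ with $(A-\lambda)v_j\to0$, real if $\lambda$ is real. Changing signs successively, we may assume $\|v_j+v_{j+1}\|\ge1$. For $0\le s\le1$,
$$\|(1-s)v_j+sv_{j+1}\|\ge\max\bigl(|1-2s|,\ \tfrac12-|1-2s|\bigr)\ge\tfrac14.$$
Traverse the $j$th segment in $j$ equal steps and normalize. This produces unit vectors $u_n$ with $(A-\lambda)u_n\to0$ and $u_{n+1}-u_n\to0$.

Set $y_n=c_n\operatorname{Re}(\lambda^nu_n)$. Then $y_n\to0$, and
$$\|y_{n+1}-Ay_n\|\le t_n\Bigl\|\frac{c_{n+1}}{c_n}\lambda u_{n+1}-Au_n\Bigr\|=o(t_n).$$
Choose $e_n\in X$ with $\pi e_n=y_{n+1}-Ay_n$ and $\|e_n\|=o(t_n)$.

There is an equivalent norm $\|\cdot\|_*$ on $Y$ such that
$$\|y_n\|_*/t_n\to1.\tag{4.2}$$
If $\lambda$ is real, use the original norm. Otherwise put $\mathcal I=(A-\operatorname{Re}\lambda)/\operatorname{Im}\lambda$ and
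$$\|y\|_*=\sup_{s\in\mathbb R}\|(\cos s)y+(\sin s)\mathcal Iy\|.$$
Since $\mathcal Iu_n-iu_n\to0$, we have, uniformly in $s$,
$$(\cos s)y_n+(\sin s)\mathcal Iy_n=c_n\operatorname{Re}(e^{is}\lambda^nu_n)+o(t_n).$$
Our choice of norm on the complexification gives (4.2).

### Step 4. The perturbation

Fix $\theta\in(q,1)$ and put $\nu=(1-\theta)/3$. Take smooth functions $\beta,\chi:\mathbb R\to[0,1]$ with disjoint supports, such that $\beta=1$ on $[1-\nu,\infty)$ and $\chi=1$ on $(-\infty,\theta+\nu]$.

By (4.2), if $n_0$ is large then $0<\|y_{n+1}\|_*\le\theta\|y_n\|_*$ for all $n\ge n_0$. For these $n$, choose functionals $\ell_n$ with $\ell_n(y_n)=1$ and $|\ell_n(y)|\le\|y\|_*/\|y_n\|_*$. Define
$$b_n(y)=\beta(\ell_n(y))\prod_{j=n_0}^{n-1}\chi(\ell_j(y)).$$
These smooth functions have the following properties.

* Each vanishes near $0$. Their supports are pairwise disjoint, because the supports of $\beta$ and $\chi$ are disjoint.
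* $b_n(y)=1$ if $\|y-y_n\|_*\le\nu\|y_n\|_*$. Indeed, in that case $\ell_n(y)\ge1-\nu$, and $\ell_j(y)\le(1+\nu)\theta\le\theta+\nu$ for $n_0\le j<n$.
* $\sup\|Db_n\|\le K_1\sum_{j=n_0}^n\|y_j\|_*^{-1}\le K_2\|y_n\|_*^{-1}$, with constants independent of $n$ and $n_0$.

Define $\psi:Y\to X$ by $\psi(y)=\sum_{n\ge n_0}b_n(y)e_n$. The $n$th term has $C^1$ norm at most $\|e_n\|\max(1,K_2\|y_n\|_*^{-1})$, which tends to $0$. Since the supports are disjoint, the series converges in the $C^1$ norm. Hence $\psi$ is $C^1$, with $\psi(0)=0$ and $D\psi(0)=0$. Taking $n_0$ large, we also have $\|\psi\|_{C^1}<\min(\varepsilon,\varepsilon_0)$.

Put
$$\varphi=\psi\circ\pi,\qquad f=T+\varphi,\qquad g=A+\pi\circ\psi.$$
Then $\pi\circ f=g\circ\pi$. By (4.2) and the second property above, there is $\kappa>0$ such that
$$g(y)=y_{n+1}+A(y-y_n)\qquad\text{if }n\ge n_0\text{ and }\|y-y_n\|\le\kappa t_n.\tag{4.3}$$
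In particular, $(y_n)_{n\ge n_0}$ is an orbit of $g$. Let $(x_n)_{n\ge n_0}$ be an orbit of $f$ with $\pi x_{n_0}=y_{n_0}$. Then $\pi x_n=y_n$ and $x_{n+1}-Tx_n=e_n$, so $x_n\to0$ by (∗).

### Step 5. Isolation

Let $\mathcal W\subset Y$ be the set of points with bounded forward $g$-orbit. We claim that *$y_p$ is an isolated point of $\mathcal W$ for every $p\ge n_0$.*

Suppose $y\in\mathcal W$ and $\|y-y_p\|\le\kappa q^p$. Put $d_n=g^n(y)-y_{p+n}$. This sequence is bounded and $\operatorname{Lip}(\pi\circ\psi)\le\varepsilon_0$, so $d\in\mathcal D_0$. If $d\in\mathcal D_N$, then Lemma 5 and the monotonicity of $(c_n)$ give
$$\|d_N\|\le\kappa c_Nq^{N+p}\le\kappa t_{p+N}.$$
By (4.3), $d_{N+1}=Ad_N$, so $d\in\mathcal D_{N+1}$. By induction, $(d_n)$ is a bounded forward orbit of $A$. Step 1 gives $d_0=0$, which proves the claim.

### Step 6. Conclusion

Suppose $h$ is a local conjugacy from $f$ to an operator $R$, with $h\circ f=R\circ h$ on a bounded open neighbourhood $U$ of $0$. Choose a ball $V\subset h(U)$ centred at $0$. Choose $p\ge n_0$ such that $x_n\in h^{-1}(V)$ for all $n\ge p$, and put $v=h(x_p)$.

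For $n\ge0$ we have $R^nv=h(x_{p+n})\in V$, so $sR^nv\in V$ for $0\le s\le1$. By induction on $n$,
$$f^n\bigl(h^{-1}(sv)\bigr)=h^{-1}(sR^nv)\in U.$$
Thus $s\mapsto\pi h^{-1}(sv)$ is a path in $\mathcal W$ from $0$ to $y_p\ne0$. This contradicts Step 5 and completes the proof of Theorem B. ∎

## 5. Sufficient conditions and an example

The next lemma is a form of the classical contraction argument (compare [Pu, BM2, MNST]). It requires a Lipschitz impulse response for the perturbation, but no linear splitting of $X$.

**Lemma 6.** *Let $\operatorname{Lip}\varphi<\|T^{-1}\|^{-1}$ and $0<\kappa<1$. Suppose there are maps $\Phi_n:X\to X$, $n\in\mathbb Z$, with*
$$\Phi_n-T\Phi_{n-1}=\delta_{n,0}\,\varphi,\qquad \sum_n\sup\|\Phi_n\|\le\kappa,\qquad \sum_n\operatorname{Lip}\Phi_n\le\kappa.$$
*Then $f=T+\varphi$ is conjugate to $T$ by a homeomorphism within $\kappa$ of the identity.*

*Proof.* The bound on $\operatorname{Lip}\varphi$ makes $f$ a homeomorphism. Give $X^{\mathbb Z}$ the product topology and define
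$$(\Gamma\mathbf y)_n=\sum_j\Phi_{n-j}(y_{j-1}).$$
The map $\Gamma$ is continuous and commutes with the shift. It satisfies $\|\Gamma\mathbf y\|_\infty\le\kappa$ and $\|\Gamma\mathbf y-\Gamma\mathbf y'\|_\infty\le\kappa\|\mathbf y-\mathbf y'\|_\infty$.

For each $\mathbf x\in X^{\mathbb Z}$, the equation $\mathbf z=\Gamma(\mathbf x+\mathbf z)$ therefore has a unique solution, and this solution is bounded. The Picard iterates starting at $0$ are continuous in $\mathbf x$ and converge uniformly in $\mathbf x$. Hence $H=\mathrm{id}-\Gamma$ is a homeomorphism of $X^{\mathbb Z}$ commuting with the shift.

Finally,
$$(H\mathbf y)_n-T(H\mathbf y)_{n-1}=y_n-f(y_{n-1}),$$
so $H$ maps the set of $f$-orbits onto the set of $T$-orbits. Identifying each orbit with its zeroth term gives the conjugacy. ∎

**Proof of Theorem A(b).** Regard $X$ as real, doubling $d$ if necessary. By Lemma 2, Lemma 1(i) applies to $T$. Let $(v_i,v_i^*)$ be an Auerbach basis of the subspace containing $\varphi(X)$, and put
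$$\Phi_n(x)=\sum_iv_i^*(\varphi(x))\,G_n(v_i).$$
Both sums in Lemma 6 are at most $d\,C\delta\sum w$. So the lemma applies, with $\kappa\le\varepsilon$, when $\delta$ is small. ∎

**Lemma 7.** *Suppose there is a map $P:X\to X$, not necessarily linear, with $P(0)=0$ and*
$$\sum_{n\ge0}\operatorname{Lip}(T^n\circ P)+\sum_{n\ge1}\operatorname{Lip}\bigl(T^{-n}\circ(I-P)\bigr)<\infty.$$
*Then $T$ is strongly structurally stable.*

*Proof.* Apply Lemma 6 with $\Phi_n=T^n\circ P\circ\varphi$ for $n\ge0$, and $\Phi_n=-T^n\circ(I-P)\circ\varphi$ for $n<0$. ∎

**Proof of Corollary C.** (1)⇒(2). In the complex case this is [MNST, Theorem 3.5]. If $X$ is a real Hilbert space, that theorem shows that the complexification of $T$ is pseudo-hyperbolic, with some operator $P$. Apply Lemma 7 to $x\mapsto\operatorname{Re}Px$.

The implications (2)⇒(3)⇒(4) are immediate, and (4)⇒(1) is Theorem A(a).

(3)⇒(5). Given $f$, let $\varphi$ be $f-T$ precomposed with the radial retraction onto a small ball. The retraction is $2$-Lipschitz, so $\varphi$ is as small as we wish, and $T+\varphi=f$ near $0$. Let $h$ be a homeomorphism with $h\circ(T+\varphi)=T\circ h$. Then $T$ fixes $h(0)$, so $h-h(0)$ is a local conjugacy from $f$ to $T$.

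(5)⇒(1) is Theorem B. The last assertion follows from Pituk's theorem [Pi], quoted in Section 1. ∎

**Proof of Theorem D.** Like the example in [MNST], ours starts from a quotient map that does not split. Aharoni and Lindenstrauss [AL] constructed Banach spaces $Z,F$ and a quotient map $Q:Z\to F$ that has a Lipschitz right inverse $S$ but whose kernel $N$ is not complemented. Complexification preserves these properties. We may assume $\|Q\|\le1$ and $S(0)=0$. Let $\Lambda\ge1$ be a Lipschitz constant for $S$.

For $n\in\mathbb Z$, define an equivalent norm on $Z$ by
$$\|v\|_n=\max\bigl(2^n\|Qv\|,\ 2^{-|n|}\|v\|\bigr).$$
Let $X$ be the $\ell^1$-sum of the spaces $(Z,\|\cdot\|_n)$, and let $(T\mathbf v)_n=v_{n-1}$. Consecutive norms differ by a factor of at most $2$, so $T$ is an invertible operator.

*$T$ is strongly structurally stable.* Put $(P\mathbf v)_n=v_n-S(Qv_n)$ for $n>0$, and $(P\mathbf v)_n=0$ for $n\le0$. Note that $v-S(Qv)\in N$. For $n>0$, $k\ge0$ and $v,v'\in Z$,
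$$\|(v-S(Qv))-(v'-S(Qv'))\|_{n+k}\le(1+\Lambda)2^{-n-k}\|v-v'\|\le(1+\Lambda)2^{-k}\|v-v'\|_n,$$
$$\|S(Qv)-S(Qv')\|_{n-k}\le\Lambda2^{n-k}\|Qv-Qv'\|\le\Lambda2^{-k}\|v-v'\|_n.$$
For $n\le0$ we have $\|v\|_{n-k}=2^{-k}\|v\|_n$. Summing over $n$ shows that $T^k\circ P$ and $T^{-k}\circ(I-P)$ map $X$ to $X$ with Lipschitz constants at most $(1+\Lambda)2^{-k}$. Lemma 7 applies.

*$T$ is not pseudo-hyperbolic.* Suppose it were, with an operator $P'$. Then
$$R=\sum_{k\ge0}T^kP'-\sum_{k\ge1}T^{-k}(I-P')$$
would be a bounded linear right inverse of $I-T$. Fix $n\ge1$ with $2^{-n}\|R\|<1$. For $v\in Z$, let $\mathbf z$ be the image under $R$ of the sequence with $v$ in position $n$ and zeros elsewhere. Define an operator $K$ on $Z$ by $Kv=-z_0$.

Since $z_j-z_{j-1}=\delta_{j,n}v$, we have $z_j=v-Kv$ for all $j\ge n$. As $\mathbf z\in X$, this forces $Q(v-Kv)=0$. So $I-K$ maps $Z$ into $N$. For $v\in N$,
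$$\|Kv\|=\|z_0\|_0\le\|R\|\,\|v\|_n=2^{-n}\|R\|\,\|v\|.$$
Hence $(I-K)|_N$ is invertible on $N$, and $((I-K)|_N)^{-1}(I-K)$ is a bounded projection of $Z$ onto $N$. This is a contradiction. ∎
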